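\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}

\title{Surfaces on the higher Severi lines}
\author{Claude}
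\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a minimal complex surface of general type with generically finite Albanese map, and assume that the fibres of this map of positive dimension, if any, are smooth. We prove that if the Albanese map does not factor through a map of degree $2,\dots,k-1$, then $K_S^2\ge \frac{12(k-1)}{2k-1}\chi(\OO_S)$. The bound is sharp for every $k\ge2$. It is attained exactly when $q(S)=2$ and the canonical model of $S$ is a $k$-sheeted cover of the Albanese surface contained in the total space of an ample line bundle. No assumption is made on the degree or on the monodromy group of the Albanese map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a minimal complex surface of general type and of maximal Albanese dimension. It satisfies the Severi inequality $K_S^2\ge4\chi(S)$. Barja, Pardini and Stoppino \cite{BPS} proved that the surfaces on the Severi line $K_S^2=4\chi(S)$ are those whose canonical model is a double cover of an abelian surface.

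We show that the Severi line is the first of an infinite sequence of lines, one for each degree, and we describe the surfaces on each of them. We say that a generically finite map $f\colon S\to Y$ \emph{has no factor of degree $<k$} if there is no field $F$ with $\C(f(S))\subseteq F\subseteq\C(S)$ and $1<[\C(S):F]<k$.

\begin{thm}\label{main}
Let $k\ge2$ and let $S$ be a minimal surface of general type of maximal Albanese dimension. Assume that:
\begin{itemize}
\item[(i)] $\alb_S$ has no factor of degree $<k$;
\item[(ii)] the fibres of $\alb_S$ of positive dimension are smooth (for instance, $\alb_S$ is finite).
\end{itemize}
Then
\begin{equation}\label{eq:main}
K_S^2\ge\frac{12(k-1)}{2k-1}\,\chi(S),
\end{equation}
and equality holds if and only if:
\begin{itemize}
\item[(a)] $q(S)=2$; and
\item[(b)] the canonical model of $S$ is isomorphic over $\Alb(S)$ to a divisor
$$z^k+a_1z^{k-1}+\dots+a_k=0,\qquad a_r\in H^0(\Alb(S),rL),$$
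in the total space of an ample line bundle $L$.
\end{itemize}
\end{thm}

In terms of Chern numbers, \eqref{eq:main} reads $c_1^2\ge(1-\frac1k)c_2$. The slopes are $4,\frac{24}5,\frac{36}7,\frac{16}3,\dots$ and tend to $6$, and each of them is attained (Remark \ref{sharp}). In particular, if $S$ satisfies (ii) and $K_S^2<6\chi(S)$, then $\alb_S$ factors through a map of degree between $2$ and $c_2/(c_2-c_1^2)$.

For $k=2$ condition (i) is empty, and the statement is that of \cite{BPS}, where (ii) is not needed. We expect that (ii) can be dropped for every $k$, but we have not been able to prove this.

The proof rests on the following inequality for arbitrary covers. Here $\tau=K^2-8\chi$ is the signature, and throughout the paper
$$\beta_k:=\frac{k+1}{3(k-1)}.$$

\begin{thm}\label{signature}
Let $f\colon S\to Y$ be a generically finite morphism of degree $n$ of smooth projective surfaces, with ramification divisor $R$. Assume that $f$ has no factor of degree $<k$, and that its fibres of positive dimension are smooth and contain no $(-1)$-curve. Then for every nef and big divisor $H$ on $S$
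$$\tau(S)\ge n\,\tau(Y)-\beta_k\frac{(H\cdot R)^2}{H^2}.$$
\end{thm}

For a simple cyclic cover of degree $k$, Hirzebruch's formula \cite{Hi} reads $\tau(S)=k\tau(Y)-\beta_kR^2$.

Let us recall what was known. The Severi inequality was proved by Manetti \cite{Ma} for $K_S$ ample and by Pardini \cite{Pa} in general. The case of equality was settled in \cite{BPS} and, independently, by Lu and Zuo \cite{LZ}. The latter also obtained $K_S^2\ge\frac92\chi(S)$ when $\alb_S$ has no factor of degree $<3$. When $\alb_S$ is birational onto its image, the bound $K_S^2\ge5\chi(S)$ of \cite{BPS2} was recently improved by Du and Ling \cite{DL} to $K_S^2\ge6\chi(S)+2q(S)-6$. None of these results requires (ii). Other refinements involving the irregularity are in \cite{Co} and \cite{DLL}. Theorem \ref{main} gives the optimal constants in the whole range between slope $4$ and slope $6$. The same numbers are the limits, for large genus, of Enokizono's slope bounds \cite{En} for fibrations in cyclic covers.

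As in \cite{DL}, we study the divisors along which two sheets of a cover come together. We keep track of each pair of sheets separately, on the Galois closure. The degrees of these divisors define a weighted graph, on which the monodromy group acts transitively. Every ordering of the vertices gives a bound for the signature, by Newton interpolation. Every positive semidefinite matrix with non-negative entries and unit diagonal gives another one, by the Lefschetz formula. We then prove that these bounds can always be combined so as to do at least as well as for the complete graph on $k$ vertices. The factorizations of the cover enter through a variational problem, and the orderings are obtained by random projection, as in \cite{GW} and \cite{CS}. For $q(S)\ge3$ we also use the covering trick of \cite{Pa}.

\smallskip

\noindent{\bf Notation and conventions:} Varieties are complex and projective, and fibres are taken with their scheme structure. We write $\chi(S)=\chi(\OO_S)$, $e(\cdot)$ for the topological Euler characteristic and $\equiv$ for numerical equivalence. On normal surfaces we use Mumford's intersection product \cite{Mu}. For a generically finite map $f\colon S\to Y$ of degree $n$ between smooth surfaces we set $\df(f):=n\tau(Y)-\tau(S)$. If a group acts transitively on a finite set, a \emph{block} is a part of an invariant partition; the whole set is a block.

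\section{Set-up and preliminary results}

\subsection{Covering trick}\label{trick}

Let $S$ be as in Theorem \ref{main}, with $q:=q(S)\ge3$. Set $A:=\Alb(S)$ and $\Sigma:=\alb_S(S)$. Let $S_d\to\Sigma_d\subset A$ be the base change of $S\to\Sigma\subset A$ under multiplication by $d$. The surface $S_d$ is connected and minimal, and $K^2$ and $\chi$ are multiplied by $d^{2q}$ (\cite[\S2.1]{BPS}). Fix a projective embedding of $A$, and let $f_d\colon S_d\to\Sigma_d\to\pp^2$ be the composition with a general linear projection.

\begin{lem}\label{lem:trick}
Let $d$ be prime to $(\deg\alb_S)!$. Then:
\begin{enumerate}
\item $S_d\to\Sigma_d$ has no factor of degree $<k$;
\item the monodromy group of $\Sigma_d\to\pp^2$ is the full symmetric group, and its degree $n_d$ tends to infinity with $d$;
\item the fibres of $f_d$ of positive dimension are smooth;
\item the ramification divisor $R_d$ of $f_d$ satisfies $K_{S_d}\cdot R_d=(1+O(d^{-2}))K_{S_d}^2$.
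\end{enumerate}
\end{lem}

\begin{proof}
The field $\C(\Sigma_d)$ and the Galois closure of $\C(S)$ have coprime degrees over $\C(\Sigma)$. So the base change does not alter the monodromy group, and (1) follows. Multiplication by $d$ multiplies the hyperplane class by $d^2$. This gives (4) and $n_d=d^{2q-4}n_1$. The rest of (2) is the uniform position lemma (\cite[III.1]{ACGH}).

Finitely many points $a\in\Sigma_d$ have a fibre of positive dimension. The corresponding fibre of $f_d$ is cut out by two general hyperplanes through $a$. It is smooth away from the fibre over $a$, by Bertini's theorem. The fibre over $a$ is a disjoint union of reduced points and smooth curves, and near it the two hyperplanes generate its ideal. This proves (3).
\end{proof}

\subsection{Sheets and coincidence divisors}\label{sheets}

Let $\pi\colon X\to Y$ be a finite morphism of degree $n$ of smooth surfaces, with ramification divisor $R$. Let $p\colon T\to Y$ be a finite Galois cover with group $G$ that factors through $\pi$, with $T$ normal. The \emph{sheets} of $\pi$ are the $n$ morphisms $x_i\colon T\to X$ over $Y$, indexed by a transitive $G$-set $\Omega$. A factor of $\pi$ of degree $m$ corresponds to an invariant partition of $\Omega$ into blocks of size $m$.

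\emph{Intersection numbers on $T$ and on its birational models are always divided by $|G|$.} Pull-backs from $Y$ are not indicated. For a divisor $H$ on $X$ we write $H_i:=x_i^*H$, so that $H_i^2=H^2/n$. We write $G_t$ for the stabilizer of $t\in T$. Note that $x_i(t)=x_j(t)$ if and only if $i$ and $j$ lie in the same orbit of $G_t$.

The inertia group of a prime divisor $D\subset T$ is cyclic, say of order $e_D$. For $i\ne j$ define an effective divisor $N_{ij}$ as follows: the coefficient of $D$ is $e_D/m$ if $i$ and $j$ lie in the same orbit of the inertia group and this orbit has length $m$, and it is $0$ otherwise. Since $\pi$ has the form $(u,z)\mapsto(u,z^m)$ in codimension one, $N_{ij}$ is the divisorial part of the ideal $\mathcal I_{ij}$ of $(x_i,x_j)^{-1}(\Delta_X)$. The following properties are immediate.
\begin{itemize}
\item[(N1)] $\sum_{j\ne i}N_{ij}=R_i$, and $H_i\cdot N_{ij}=H_j\cdot N_{ij}$ for every divisor $H$ on $X$.
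\item[(N2)] Let $B\ne B'$ be blocks of an invariant partition. For every $i\in B$, the sum $\sum_{j\in B'}N_{ij}$ is the divisor $N_{BB'}$ defined by the same rule for the $G$-set of blocks.
\item[(N3)] For distinct $i,j,l$, the divisors $N_{ij}$ and $N_{il}-N_{jl}$ have no common component.
\end{itemize}

Let $V$ be a real orthogonal representation of $G$. For $g\in G$ let $\Pi_g$ be the orthogonal projection onto $(V^g)^\perp$, and set $\Pi_D:=\Pi_g$ for a generator $g$ of the inertia group of $D$. To a reduced curve $\Gamma\subset Y$ we attach the symmetric matrix of divisors
$$\cL_\Gamma:=\sum_{D\subset p^{-1}\Gamma}e_D\,\Pi_D\,D.$$
Its square, computed with the intersection product, is a real symmetric matrix. When $\Gamma$ is the branch curve of $p$ we write $\cL$. For $V=\R^\Omega$ one has $\cL_{ii}=R_i$ and $\cL_{ij}=-N_{ij}$.

We need to know how $\cL_\Gamma^2$ changes under a blow-up; here $X$ plays no role. Let $y\in\Gamma$ be a point of multiplicity $b$, and let $x$ be a local coordinate at $y$ such that $\{x=0\}$ is not tangent to any branch of $\Gamma$. Assume that near $y$ the cover $p$ is branched at most on $\Gamma\cup\{x=0\}$, and fix $t\in p^{-1}(y)$. A nearby disc $\{x=\epsilon\}$ meets $\Gamma$ in $b$ points. Let $g_1,\dots,g_b\in G_t$ be the monodromies of a standard system of loops around them.

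Blow up $y$ and normalize the pull-back of $T$. Let $\Gamma'$ be the strict transform of $\Gamma$, and let $C_t$ be the part over $t$ of the pull-back of the exceptional line. Then $C_t^2=-|G_t|/|G|$, and we set
$$\mu:=-\frac{\cL_{\Gamma'}\cdot C_t}{C_t^2}\in\operatorname{End}(V).$$

\begin{lem}\label{blowup}
In the above situation:
\begin{enumerate}
\item $\tr\cL_\Gamma^2\ge\tr\cL_{\Gamma'}^2+\tr\mu^2$;
\item $\tr\mu=\sum_h\codim V^{g_h}$, the kernel of $\mu$ is $\bigcap_hV^{g_h}$, and the non-zero eigenvalues of $\mu$ are at least $1$;
\item if the cover is branched neither on $\{x=0\}$ nor on the exceptional line, then $\ker\mu=V^{G_t}$ and the non-zero eigenvalues are at least $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Each entry of $\cL_{\Gamma'}$ differs from the numerical pull-back of the corresponding entry of $\cL_\Gamma$ by an exceptional divisor. Project this divisor onto the span of the $C_t$, $t\in p^{-1}(y)$, which are mutually orthogonal with $\sum_tC_t^2=-1$. Then (1) follows from negative definiteness.

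The branches at $t$ lying over a given branch of $\Gamma$ are permuted transitively by $G_t$. So the projection formula gives
$$\mu=\sum_{h=1}^b\frac1{|G_t|}\sum_{g\in G_t}g\,\Pi_{g_h}\,g^{-1}.$$
The complement of $\Gamma\cup\{x=0\}$ in a small bidisc is fibred by $x$ over a punctured disc. Hence the $g_h$ generate a normal subgroup of $G_t$, and $\ker\mu$ is its space of invariants. Any other eigenspace $V'$ is $G_t$-stable, and its eigenvalue is $\sum_h\dim(V'/V'^{g_h})/\dim V'$. This is at least $1$ because $\bigcap_hV'^{g_h}=0$.

In case (3) the $g_h$ generate $G_t$. Their product is the monodromy around the exceptional line, which is trivial. Scott's inequality \cite{Sc} says that for generators with product $1$ and an orthogonal representation $V'$ without invariants one has $\sum_h\dim(V'/V'^{g_h})\ge2\dim V'$.
\end{proof}

Let $\wt T$ be a resolution of $T$ on which each $\mathcal I_{ij}$ becomes the ideal of a divisor $\wt N_{ij}$. Then $\wt N_{ij}^2\le N_{ij}^2$. Define a symmetric matrix $\Lambda$ by
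$$\Lambda_{ij}:=\frac1{|G|}\sum_{g\,:\,gi=j}e(T^g).$$

\begin{lem}\label{lefschetz}
The matrix $\Lambda$ has the following properties:
\begin{enumerate}
\item $\Lambda_{ii}=e(X)/n$, $\ \sum_j\Lambda_{ij}=e(Y)$, and $\Lambda_{ij}=-(K_X)_i\cdot N_{ij}-\wt N_{ij}^2$ for $i\ne j$;
\item the matrix $\cL^2+\cL\cdot K_Y+e(Y)I-\Lambda$ is positive semidefinite.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The number $e(T^g)$ is the Lefschetz number of $g$, and the rational cohomology of a finite quotient of $T$ is the invariant part of that of $T$. This gives the first two formulae. It also shows that $|G|\Lambda_{ij}$ is the alternating trace of $x_{i*}x_j^*$ on $H^*(X)$, that is, the degree of $(x_i,x_j)^*[\Delta_X]$. The third formula is then the excess intersection formula (\cite[\S6.3]{Fu}) on $\wt T$.

(2) The matrix commutes with $G$. So it suffices to prove that its trace on every subrepresentation $V\subseteq\R^\Omega$ is non-negative; all traces below are taken on $V$. For a component $\Gamma$ of the branch curve set $c_\Gamma:=\rk\Pi_D$, with $D$ over $\Gamma$, and let $\Delta:=\sum c_\Gamma\Gamma$.

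Take a general pencil of hyperplane sections of $Y$ and blow up its base points, which does not change the matrix. We obtain a fibration $Y\to\pp^1$, with fibre $F$, that is smooth along the branch curve. No fibre contains a component of this curve or is tangent to one of its branches at a singular point. For $y\in Y$ let $b_y$ be the local intersection number of $\Delta$ with the fibre through $y$, and let $c_y:=\codim V^{G_t}$, with $t$ over $y$. The trace of $e(Y)I-\Lambda$ is the integral of $c_y$ with respect to the Euler characteristic. Computing it fibre by fibre we find $2\Delta\cdot F-\sum_y(b_y-c_y)$. Thus we have to show that
\begin{equation}\label{eq:goal}
\tr\cL^2\ge-\Delta\cdot K_{Y/\pp^1}+\sum_y(b_y-c_y).
\end{equation}

Make a base change $C\to\pp^1$, of degree $r$, after which the branch curve is a union of sections. Then blow up repeatedly the points where sections meet, until they are disjoint. Lemma \ref{blowup} applies at each step to the union of the sections, with $\{x=0\}$ the fibre. At the end the stabilizers of the points over the sections are abelian, so components that meet there have the same inertia group. Hence on the last model the trace of the square of our matrix is $\sum_Pc_PP^2$, where $P$ runs over the sections. The latter sum is $-r\Delta\cdot K_{Y/\pp^1}$ before the blow-ups, and each blow-up lowers it by $\tr\mu$. Therefore
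$$r\tr\cL^2\ge-r\Delta\cdot K_{Y/\pp^1}+\sum_{\text{blow-ups}}(\tr\mu^2-\tr\mu),$$
and each summand is non-negative by Lemma \ref{blowup}(2).

Fix a point $y$ of the branch curve, and a point of $C$ over its image, with ramification index $\epsilon$. If $y$ is a singular point, the sections through $y$ stay together for at least $\epsilon$ blow-ups. For each of these $\tr\mu=b_y$ and $\rk\mu\le c_y$, so
$$\tr\mu^2-\tr\mu\ge\tr\mu-\rk\mu\ge b_y-c_y.$$
If $y$ is a smooth point having contact of order $h\ge2$ with the fibre, there are $\epsilon/h$ blow-ups with $\mu=h\Pi_D$, and $b_y=hc_y$. In both cases the contribution is at least $\epsilon(b_y-c_y)$. At all other points $b_y=c_y$. The indices $\epsilon$ add up to $r$, and \eqref{eq:goal} follows.
\end{proof}

Set $P:=e(X)-ne(Y)-K_X\cdot R$. From $3\tau=K^2-2e$ and Lemma \ref{lefschetz}(1) we get a form of the double point formula (cf. \cite[Lemma 2.1]{DL}):
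\begin{equation}\label{eq:double}
3\df(\pi)=R^2+2P,\qquad P=\sum_{i\ne j}\wt N_{ij}^2.
\end{equation}

\subsection{Signature inequalities}\label{systems}

We keep the notation of \S\ref{sheets}. We call a matrix $\kappa$ \emph{admissible} if it is the Gram matrix of unit vectors $F_i$ and all its entries are non-negative.

\begin{defn}\label{def:system}
A \emph{system} $Q$ on $\Omega$ consists of an invariant partition, a total order on the set of its blocks, and an admissible matrix $\kappa$ on each block. For $i,j$ in different blocks let $o_{ij}=1$ if the block of $j$ precedes that of $i$, and $o_{ij}=-1$ otherwise. For $i$ in a block $B$ and $j,l\ne i$ set
$$Q_i(j,l):=\begin{cases}
o_{ij}o_{il}& j,l\notin B,\\
\frac16+\frac23(F_j-\frac12F_i,\,F_l-\frac12F_i)+\frac23\kappa_{ij}\delta_{jl}& j,l\in B,\\
0&\text{otherwise.}
\end{cases}$$
For a symmetric family $M=(M_{ij})_{i\ne j}$ of divisors or of numbers, we write $Q(M):=\sum_i\sum_{j,l\ne i}Q_i(j,l)\,M_{ij}\cdot M_{il}$.
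\end{defn}

Each matrix $Q_i$ is positive semidefinite with unit diagonal. For distinct $i,j,l$ in the same block one has $3Q_i(j,l)=1+2\kappa_{jl}-\kappa_{ij}-\kappa_{il}$. It follows that for any three distinct indices
\begin{equation}\label{eq:triple}
Q_i(j,l)+Q_j(i,l)+Q_l(i,j)=1.
\end{equation}

\begin{prop}\label{excess}
For every system $Q$ one has $\df(\pi)\le Q(N)$.
\end{prop}

\begin{proof}
\emph{Step 1: the blocks are points.} Let $\cA:=\pi_*\OO_X$. Since $2c_1(\cA)=-\pi_*R$, the Riemann--Roch theorem gives $\df(\pi)=8\ch_2(\cA)-R^2$. The pull-back of $\cA$ to $\wt T$ embeds in $\OO_{\wt T}^\Omega$ by evaluation on the sheets. Filter it by the subsheaves of sections vanishing on all the sheets $j<i$. Evaluation on the sheet $i$ identifies the $i$-th graded piece with an ideal of $\OO_{\wt T}$.

At the generic point of a divisor of $T$, after completion, the algebra $\cA\otimes\OO_T$ is a product of algebras $\OO_T[z]/\prod_{j\in O}(z-z_j)$, one for each orbit $O$ of the inertia group. There the $i$-th ideal is generated by $\prod(z_i-z_j)$, where $j<i$ runs over the orbit of $i$. So the divisorial part of this ideal pushes down to $L_i:=\sum_{j<i}N_{ij}$. Isolated zeros and exceptional divisors can only lower $\ch_2$, hence
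$$2\ch_2(\cA)\le\sum_iL_i^2.$$
The reverse order gives the same bound with $L_i':=R_i-L_i$. Adding the two, we obtain
$$\df(\pi)\le\sum_i\big(2L_i^2+2L_i'^2-R_i^2\big)=\sum_i(L_i-L_i')^2=Q(N).$$

\emph{Step 2: there is only one block.} Multiply the matrix of Lemma \ref{lefschetz}(2) by $\kappa$ and take the trace. Using Lemma \ref{lefschetz}(1) and $\kappa_{ij}\wt N_{ij}^2\le\kappa_{ij}N_{ij}^2$, we get
$$P+R^2\le\tr(\kappa\cL^2)+\sum_{i\ne j}\kappa_{ij}(R_i\cdot N_{ij}+N_{ij}^2).$$
On the other hand
$$\tr(\kappa\cL^2)=R^2-2\sum_{i\ne j}\kappa_{ij}R_i\cdot N_{ij}+\sum_i\sum_{j,l\ne i}\kappa_{jl}N_{ij}\cdot N_{il}.$$
Together these say that $2P\le3Q(N)-R^2$, and we conclude by \eqref{eq:double}.

\smallskip

\emph{Step 3: the intermediate cover is smooth.} The partition defines a factorization $X\to X_1\to Y$ with $X_1$ normal; assume that $X_1$ is smooth. If the blocks have size $m$, then
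$$\df(\pi)=\df(X\to X_1)+m\df(X_1\to Y).$$
By Step 1 and (N2), the second summand is at most the part of $Q(N)$ with $j,l$ outside the block of $i$. Each block is the set of sheets of $X\to X_1$ for one of the maps $T\to X_1$. Applying Step 2 to each block and averaging, we see that the first summand is at most the remaining part of $Q(N)$.

\smallskip

\emph{Step 4: localization.} By \eqref{eq:double} and (N1),
$$Q(N)-\df(\pi)=\frac23\sum_{i\ne j}(N_{ij}^2-\wt N_{ij}^2)+\sum_{i,j,l\text{ distinct}}\Big(Q_i(j,l)-\frac13\Big)N_{ij}\cdot N_{il}.$$
By \eqref{eq:triple}, the last sum is equal to
$$\frac13\sum_{i,j,l\text{ distinct}}\big(Q_i(j,l)-Q_j(i,l)\big)\,N_{ij}\cdot(N_{il}-N_{jl}).$$
By (N3), each of these products is a sum of local intersection numbers. The term $N_{ij}^2-\wt N_{ij}^2$ is minus the square of an exceptional divisor, so it is a sum of local terms as well. Thus
$$Q(N)-\df(\pi)=\sum_{t\in T}\sum_{O}\epsilon(t,O),$$
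where $O$ runs over the orbits of $G_t$ in $\Omega$. The number $|G|\epsilon(t,O)$ depends only on the germs at $t$ of the maps $x_i$, $i\in O$, and on the restriction $Q|_O$. It vanishes if $p(t)$ is not a singular point of the branch curve. We fix $t$ and $O$ and prove that $\epsilon(t,O)\ge0$.

The surface $T/G_t$ is \'etale over $Y$ at the image $y$ of $t$. Choose a smooth model $Y_1$ of it, unchanged near $y$, such that the branch curve of the induced $G_t$-cover has simple normal crossings away from $y$. Write this curve as $\Gamma_0+\Gamma_1$, where $\Gamma_0$ is the union of the components through $y$. We may assume that $\Gamma_0$ is smooth away from $y$.

Kawamata's construction (\cite[Thm.~1-1-1]{KMM}) gives a finite cover $Y^*\to Y_1$, with $Y^*$ smooth, whose ramification indices along $\Gamma_1$ are divisible by $|G|$ and whose other branch curves are general very ample curves. It is \'etale over $y$, and the preimage of $\Gamma_0$ is smooth away from the fibre over $y$. Let $T^*\to Y^*$ be the normalized pull-back of the $G_t$-cover. By Abhyankar's lemma it is branched only over $\Gamma_0$. Over each preimage of $y$ it has a single point, where it is equivariantly isomorphic to the germ $(T,t)$.

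The $G_t$-set $O$ therefore defines a finite cover $\pi^*\colon X^*\to Y^*$ of smooth surfaces. If $N^*$ denotes its family of coincidence divisors, then $Q|_O(N^*)-\df(\pi^*)$ is a positive multiple of $\epsilon(t,O)$.

\smallskip

\emph{Step 5: conclusion.} Join $i,j\in O$ by an edge if they lie in the same block and $N^*_{ij}\ne0$, or equivalently if they lie in the same block and $N_{ij}$ passes through $t$. The connected components form a finer $G_t$-invariant partition of $O$. Refine the order and restrict the matrices $\kappa$, to get a system $Q'$ with this partition. The entries $Q_i(j,l)$ and $Q'_i(j,l)$ agree unless $N^*_{ij}=0$ or $N^*_{il}=0$, so $Q'(N^*)=Q|_O(N^*)$. By Step 3 it remains to show that the intermediate cover $X_1^*$ defined by $Q'$ is smooth.

This is clear except at the points over $y$. At such a point the germ of $X_1^*$ is finitely covered by the smooth germ of $X^*$. Hence its local fundamental group is finite, and the germ of $X^*$ factors through the universal cover of the punctured germ. This gives a further invariant refinement of the partition. The universal cover is \'etale in codimension one, so an element of an inertia group that preserves a component preserves each of its new parts. Thus no edge joins two different parts, and the refinement is trivial. So the local fundamental group is trivial, and the germ is smooth by Mumford's theorem \cite{Mu}.
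\end{proof}

\subsection{Contracted curves}\label{contracted}

Let $f\colon S\to Y$ be a generically finite morphism of smooth surfaces whose fibres of positive dimension are smooth and contain no $(-1)$-curve. Blow up the images of these fibres in $Y$ and their isolated points in $S$. We obtain a finite morphism $\pi\colon X\to Y'$ of smooth surfaces, which is not branched along the exceptional lines. A curve $E$ contracted by $f$ maps onto an exceptional line with degree $m_E=-E^2\ge2$. Counting blow-ups, we find
\begin{equation}\label{eq:defcone}
\df(f)=\df(\pi)+\sum_Em_E.
\end{equation}

Let $T\to Y'$ be the Galois closure of $\pi$. Let $C$ run over the connected components of the pull-backs of the exceptional lines, and let $G_C$ be the stabilizer of $C$. The orbits of $G_C$ in $\Omega$ of size $m\ge2$ correspond to the curves $E$ over the same line, with $m=m_E$. Define
$$M_{ij}:=N_{ij}+\sum_{C\,:\,j\in G_Ci}\frac{C}{|G_Ci|-1}.$$
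Then $\sum_{j\ne i}M_{ij}$ is the pull-back by $x_i$ of the ramification divisor of $f$.

\begin{lem}\label{cones}
For every system $Q$ one has $\df(f)\le Q(M)$. If equality holds, then every curve contracted by $f$ is a smooth rational $(-2)$-curve.
\end{lem}

\begin{proof}
Fix $C$ and an orbit $O$ of $G_C$ of size $m\ge2$. For distinct $i,j\in O$ set
$$\epsilon_{ij}:=-\frac{N_{ij}\cdot C}{C^2},\qquad\eta_{ij}:=\sum_{l\in O\setminus\{i\}}Q_i(j,l)+\sum_{l\in O\setminus\{j\}}Q_j(i,l).$$
The contribution of $(C,O)$ to $Q(M)-Q(N)$ is $-C^2$ times
$$\gamma:=\sum_{\{i,j\}\subseteq O}\Big(\frac{2\epsilon_{ij}}{m-1}-\frac1{(m-1)^2}\Big)\eta_{ij}.$$
Write $Q_l$ as the Gram matrix of unit vectors $v_{li}$, and put $v_{ll}:=0$. By \eqref{eq:triple},
$$\eta_{ij}=1+\frac12\sum_{l\in O}|v_{li}-v_{lj}|^2,\qquad\sum_{\{i,j\}}\eta_{ij}=\frac{m(m^2-1)}3.$$
In particular the $\eta_{ij}$ are the squared distances between $m$ points of a Euclidean space. Lemma \ref{blowup}(3) says that $\sum\epsilon_{ij}(a_i-a_j)^2\ge\frac2m\sum(a_i-a_j)^2$ for all $a\in\R^O$. Hence $\sum\epsilon_{ij}\eta_{ij}\ge\frac2m\sum\eta_{ij}$, and
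$$\gamma\ge\frac{(m+1)(3m-4)}{3(m-1)}=m+\frac{2(m-2)}{3(m-1)}.$$
If $m=2$, then $\epsilon_{ij}=g(E)+1$ by the Hurwitz formula, so $\gamma=2+4g(E)$. The numbers $-C^2$ over a given exceptional line add up to $1$. Both claims now follow from \eqref{eq:defcone} and Proposition \ref{excess}.
\end{proof}

\subsection{Balanced orderings of transitive graphs}\label{graphs}

This subsection is purely combinatorial; for related ordering problems see \cite{BCGHW}. Let $G$ act transitively on a set $\Omega$ with $n\ge2$ elements. Here $k$ denotes the least size of a block with more than one element. Let $W=(w_{ij})$ be a $G$-invariant symmetric matrix with non-negative entries, zero diagonal and row sums equal to $1$.

\begin{prop}\label{graph}
At least one of the following holds:
\begin{itemize}
\item[(A)] $n=k$ and $w_{ij}=\frac1{k-1}$ for all $i\ne j$;
\item[(B)] there is a system $Q$ with $Q(W)<n\beta_k$;
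\item[(C)] there are an invariant partition with at least two blocks and a random order on its blocks such that, for every block $B$,
$$\E\Big(\frac1{|B|}\sum_{i\in B,\,j\notin B}o_{ij}w_{ij}\Big)^2\le\beta_k(1-\alpha^2),$$
where $\alpha:=\sum_{j\in B}w_{ij}$ for $i\in B$. The inequality is strict if $\alpha<1$.
\end{itemize}
\end{prop}

\begin{proof}
Set $\delta:=\frac1{k-1}$ and $u:=\frac1{n-1}\le\delta$, so that $\beta:=\beta_k=\frac13+\frac23\delta$. Let $\lambda$ be the largest eigenvalue of $W$ on the space $\R^\Omega_0$ of vectors with sum zero.

\smallskip

\emph{Step 1: if $\lambda>(11-32\delta)/21$, then} (C) \emph{holds.} For a non-zero equivariant map $F\colon\Omega\to\R_0^\Omega$ consider
$$\Phi(F):=\frac{\sum_jw_{ij}|F_i-F_j|}{2|F_i|},$$
which does not depend on $i$. Let $F$ be a minimizer with $|F_i|=1$, and let $\phi:=\Phi(F)$. Projecting the basis vectors onto the $\lambda$-eigenspace and using the Cauchy--Schwarz inequality, we see that
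$$\phi^2\le\frac{1-\lambda}2<\frac{8\beta-1}7.$$
The fibres of $F$ form an invariant partition with at least two blocks. For $i,j$ in different blocks let $v_{ij}$ be the unit vector in the direction of $F_i-F_j$, and set
$$V_B:=\frac1{|B|}\sum_{i\in B,\,j\notin B}w_{ij}v_{ij}.$$
If $F'$ is equivariant and constant on the blocks, then $\Phi(F+\epsilon F')$ is differentiable at $\epsilon=0$, with derivative $(V_B-\phi F_B,F'_B)$. Taking $F'=V-\phi F$ we get $V_B=\phi F_B$. So $|V_B|=\phi$, and in particular $\phi\le\gamma:=1-\alpha$.

Order the blocks by the value of $(F_B,\xi)$, where $\xi$ is a standard Gaussian vector. Then $o_{ij}$ is the sign of $(v_{ij},\xi)$. For two unit vectors at angle $\vartheta$, the expected product of the signs is
$$1-\frac{2\vartheta}\pi\le\frac18+\frac78\cos\vartheta,$$
by the inequality $2\vartheta/\pi\ge0.878(1-\cos\vartheta)$ of \cite{GW}. Hence the expectation in (C) is at most $\frac18\gamma^2+\frac78\phi^2\le\gamma^2$.

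The right hand side in (C) is $\beta(2\gamma-\gamma^2)$. This settles the case $\gamma<\gamma_0:=2\beta/(1+\beta)$. On $[\gamma_0,1]$ the concave function $\beta(2\gamma-\gamma^2)-\frac18\gamma^2$ is at least $\min\{\frac78\gamma_0^2,\beta-\frac18\}$. This minimum is $\beta-\frac18$, because
$$28\beta^2-(8\beta-1)(1+\beta)^2=(1-\beta)(8\beta^2-5\beta+1)\ge0.$$
Since $\beta-\frac18>\frac78\phi^2$, we obtain (C).

\smallskip

From now on we assume that $\lambda\le(11-32\delta)/21$ and that (A) and (B) fail, and we look for a contradiction. Note that the graph of $W$ is connected. We write $\av{\cdot}$ for $\frac1n\tr(\cdot)$, $\circ$ for the entrywise product and $J$ for the matrix with all entries $1$. The system with one block and admissible matrix $\kappa$ has
\begin{equation}\label{eq:gram}
\frac1nQ(W)=\frac13+\frac23\av{\kappa(W^2-W+W\circ W)}.
\end{equation}
Let $\sigma:=\av{W^2}$ and $w:=\max w_{ij}$. Taking $\kappa=I$ we get $\delta\le\sigma\le w$.

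\smallskip

\emph{Step 2: the largest weight.} If $k=2$, then $w=1$, and by connectedness we are in case (A). So $k\ge3$. Consider the graph formed by the edges of weight $w$. Its components are blocks, of size $m\ge k$, so its valency is at least $2$ and $w\le\frac12$. The components are vertex-transitive, hence have no cut vertex. By \cite{LEC}, the vertices of such a graph can be ordered so that each of them, except the first and the last, has both an earlier and a later neighbour. Placing the components one after another, we get a system whose blocks are points, with
$$\frac1nQ(W)\le\frac2m+\Big(1-\frac2m\Big)(1-2w)^2.$$
As (B) fails, $(1-2w)^2\ge(1-2\delta)/3$, with strict inequality if $m>k$.

For $k=3,4$ this gives $w\le\delta$. Then $\sigma=w=\delta$, all the non-zero weights are equal, and $n=m=k$, which is case (A). So $k\ge5$ and $\delta\le\frac14$. By convexity,
\begin{equation}\label{eq:w}
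w\le\frac12\Big(1-\sqrt{(1-2\delta)/3}\Big)\le0.2114+0.34\,\delta.
\end{equation}

\emph{Step 3: $W$ is far from the uniform matrix.} Let $Z=(z_{ij}):=W-u(J-I)$. It has zero diagonal and zero row sums. Set
$$s:=\av{Z^2}=\sigma-u,\qquad\theta:=w-u\ge s.$$
We have $s>0$, since otherwise $\delta=u$ and (A) holds. Define $x,y$ by $\av{Z^3}=sx$ and $\av{Z^4}=sy$. The largest eigenvalue of $Z$ is $\nu:=\lambda+u>0$. With $v:=1-u$, all the eigenvalues of $Z$ lie in $[-v,\frac{11}{21}v]$.

The matrix
$$U:=Z-Z^2+(sI-Z\circ Z)$$
has zero diagonal and zero row sums, and off the diagonal it agrees with $W-W^2-W\circ W$. By \eqref{eq:gram}, the failure of (B) gives
\begin{equation}\label{eq:test}
\av{\kappa U}\le s-(\delta-u)\le s\quad\text{for every admissible }\kappa.
\end{equation}
We apply this to three matrices.
\begin{itemize}
\item Let $\kappa$ be $I$ plus the adjacency matrix of the graph of Step 2 divided by its valency. On the edges of this graph $(Z^2)_{ij}\le s-\theta^2$, so $U_{ij}\ge\theta-s$. Hence $\theta\le2s$.
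\item Let $\kappa=I+W$. Then $\av{\kappa U}=s-sx-\sum_jz_{ij}^3\ge s(1-x-\theta)$. Hence $x\ge-\theta$.
\item Let $\kappa=\frac12(J+\kappa_0)$, where $\kappa_0$ is the projection onto the $\nu$-eigenspace, rescaled to have unit diagonal. Since $sI-Z\circ Z$ is positive semidefinite, we get $\nu(1-\nu)\le2s$.
\end{itemize}
Moreover, $\av{(\nu I-Z)(Z+\frac s\nu I)^2}\ge0$ gives $s\le\nu(\nu-x)\le\nu(\nu+2s)$.

Suppose that $s<\frac1{12}$. Then $\nu(1-\nu)<\frac16$ and $\nu\le\frac{11}{21}$, so $\nu<0.22$ and $\nu<2.57s$. This yields $s<2.57\cdot4.57\,s^2<12s^2$, which is absurd. Therefore $s\ge\frac1{12}$.

By \eqref{eq:w},
$$\theta\le\theta_0+0.34(\delta-u),\qquad\text{where }\theta_0:=0.2114-0.66u.$$
If $n\le6$, then $n=k$ and $s\le\theta_0<\frac1{12}$. So $n\ge7$, that is, $u\le\frac16$.

\smallskip

\emph{Step 4: the contradiction.} Take
$$\kappa:=\frac1c\Big(\big(\tfrac34+u\big)I+W\Big)^2,\qquad c:=\big(\tfrac34+u\big)^2+u+s.$$
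It is admissible, and $c\kappa$ differs from $Z':=\frac32Z+Z^2$ by a combination of $I$ and $J$. Hence
$$c\big(\av{\kappa U}-s\big)=s\Big(\frac{15}{16}-\frac52u-u^2-\frac x2-y\Big)-\sum_{j\ne i}Z'_{ij}z_{ij}^2.$$
If $Z'_{ij}>0$, then $|z_{ij}|\le\theta$, because $(Z^2)_{ij}\le s\le\theta$. By the Cauchy--Schwarz inequality, the last sum is therefore at most $s\theta\rho$, where
$$\rho:=\Big(\frac94+3x+y-s\Big)^{1/2}\le\frac32+\frac{11}{21}.$$
Since $0.34\,s\rho<c$, in order to contradict \eqref{eq:test} it is enough to prove that
$$\Psi:=\frac{15}{16}-\frac52u-u^2-\frac x2-y-\theta_0\rho>0.$$
From $\av{(vI+Z)(\frac{11}{21}vI-Z)(Z+\frac1{10}I)^2}\ge0$ and $s\ge\frac1{12}$ we get
$$y\le\frac{44}{75}v^2-\frac2{21}v-\frac1{100}-\Big(\frac{10}{21}v+\frac15\Big)x.$$
We also have
$$\rho\le\frac45+\frac5{16}\rho^2\le\frac{709}{480}+\frac{15}{16}x+\frac5{16}y.$$
Substituting first for $\rho$ and then for $y$, we obtain $\Psi\ge\Psi_0(u)+\Psi_1(u)x$. For $0\le u\le\frac16$ these two polynomials satisfy
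$$\Psi_0(u)\ge0.112-0.28u-1.85u^2>0.013,\qquad0<\Psi_1(u)<0.023.$$
Since $x\ge-\theta>-0.3$, we conclude that $\Psi>0$.
\end{proof}

\subsection{Applications of the index theorem}\label{index}

We return to the situation of \S\ref{contracted}. Let $H$ be a nef and big divisor on $S$, and set
$$w_{ij}:=\frac{H_i\cdot M_{ij}}{H_i^2}\quad(i\ne j),\qquad w_{ii}:=0.$$
These weights are non-negative and $G$-invariant. They are symmetric by (N1) and because $H_i\cdot C=H_j\cdot C$ for $j\in G_Ci$. Their row sums are $H\cdot R/H^2$, where $R$ is now the ramification divisor of $f$. For a block $B$ and $i\in B$ we set $\alpha_B:=\sum_{j\in B}w_{ij}$.

We use the Hodge index theorem in two ways. First, the classes $M_{ij}-w_{ij}H_i$ are orthogonal to $H_i$. So for every positive semidefinite matrix $Q_i$
\begin{equation}\label{eq:hodge1}
\sum_{j,l}Q_i(j,l)\,M_{ij}\cdot M_{il}\le\frac{H^2}n\sum_{j,l}Q_i(j,l)\,w_{ij}w_{il}.
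\end{equation}
If $Q_i$ is definite, equality forces $M_{ij}\equiv w_{ij}H_i$ for all $j$.

Second, let $B$ be a block of an invariant partition. For $i\in B$ let $D_i:=\sum_{j\notin B}o_jM_{ij}$, where the real numbers $o_j$ are constant on blocks. Then
\begin{equation}\label{eq:hodge2}
\frac1{|B|}\sum_{i\in B}D_i^2\le\frac{H^2}n\Big(\frac1{|B|}\sum_{i\in B,\,j\notin B}o_jw_{ij}\Big)^2.
\end{equation}
Indeed, let $h$ be the pull-back of an ample divisor of $Y$. Since $h\cdot C=0$, property (N2) shows that $c:=h\cdot D_i/h\cdot H_i$ does not depend on $i\in B$. The index theorem gives $D_i^2\le2cH_i\cdot D_i-c^2H_i^2$. Averaging over $i$ and maximizing in $c$ we get \eqref{eq:hodge2}.

By a \emph{random system} we mean a system whose partition is fixed and whose order is random.

\begin{prop}\label{induction}
Let $B\subseteq\Omega$ be a block containing no block of size $2,\dots,k-1$. Then there is a random system $Q$ on $B$, with respect to the stabilizer of $B$, such that
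$$\E\,Q(M|_B)\le\beta_k\,\alpha_B^2\,\frac{|B|}nH^2.$$
If $\alpha_B>0$, the inequality can be taken to be strict unless $B$ is a union of blocks of size $k$, the weights $w_{ij}$ being equal to $\alpha_B/(k-1)$ inside these blocks and to $0$ between them.
\end{prop}

\begin{proof}
If $\alpha_B=0$, any system will do, by \eqref{eq:hodge1}. Otherwise apply Proposition \ref{graph} to the weights $w_{ij}/\alpha_B$ on $B$, recalling that $\beta_k$ is strictly decreasing in $k$. In case (A) take one block and $\kappa=I$; then \eqref{eq:gram} and \eqref{eq:hodge1} give the claim. In case (B) the inequality \eqref{eq:hodge1} gives the strict claim.

In case (C) we argue by induction on $|B|$. The blocks $B'$ of the partition of $B$ are conjugate blocks of $\Omega$, with $\alpha_{B'}=\alpha\alpha_B$. Choose a random system on one of them and transport it to the others, obtaining systems $Q^{B'}$. Reverse the order of each $Q^{B'}$ independently with probability $\frac12$, and concatenate them according to the random order of (C). The mixed terms have expectation zero, so the resulting system satisfies
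\begin{equation}\label{eq:concat}
\E\,Q(M|_B)=\sum_{B'}\sum_{i\in B'}\E\Big(\sum_{j\in B\setminus B'}o_{ij}M_{ij}\Big)^2+\sum_{B'}\E\,Q^{B'}(M|_{B'}).
\end{equation}
By \eqref{eq:hodge2}, (C) and the inductive hypothesis, this is at most
$$\big(\beta_k(1-\alpha^2)+\beta_k\alpha^2\big)\,\alpha_B^2\,\frac{|B|}nH^2.$$
The inequality is strict unless $\alpha=1$ and the blocks $B'$ are of the exceptional type, in which case so is $B$.
\end{proof}

\section{Proof of the main result}

Theorem \ref{signature} follows from Lemma \ref{cones} and Proposition \ref{induction} with $B=\Omega$. We now prove Theorem \ref{main}. Since $8/(1+\beta_k)=12(k-1)/(2k-1)$, inequality \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:final}
-\tau(S)\le\beta_kK_S^2.
\end{equation}

We start by showing that \eqref{eq:final} holds strictly if $q(S)\ge3$. In this case the Gauss map of $\Sigma$ is not constant. So the pull-backs of the $2$-forms of $A$ define a subsystem of $|K_S|$ with non-zero moving part, and its fixed part $F$ satisfies
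$$\alpha_0:=K_S\cdot F/K_S^2<1.$$

Apply \S\ref{index} to the map $f_d$ of Lemma \ref{lem:trick}, with $H=K_{S_d}$. The factorization through $\Sigma_d$ partitions $\Omega$ into $n_d$ blocks $B$, and Proposition \ref{induction} applies to each of them. The $2$-forms of $A$ vanish on the contracted curves, and they vanish to order at least $e-1$ on any other curve having ramification index $e$ over the normalization of $\Sigma_d$. By the definition of $M_{ij}$, this gives $\alpha_B\le\alpha_0$.

Order the $n_d$ blocks arbitrarily and concatenate their random systems as in \eqref{eq:concat}. The blocks are permuted doubly transitively, so the total weight between two of them is always the same. The mean of $\big(\frac{2r-1-n_d}{n_d-1}\big)^2$ over $r=1,\dots,n_d$ is $\beta_{n_d}$. Hence Lemma \ref{cones} and \eqref{eq:hodge2} give
$$-\tau(S_d)\le\df(f_d)\le\Big(\beta_{n_d}\big(1+O(d^{-2})-\alpha_B\big)^2+\beta_k\alpha_B^2\Big)K_{S_d}^2.$$
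Dividing by $K_{S_d}^2$ and letting $d$ tend to infinity, we obtain
$$-\frac{\tau(S)}{K_S^2}\le\max_{0\le\alpha\le\alpha_0}\Big(\frac{(1-\alpha)^2}3+\beta_k\alpha^2\Big)<\beta_k.$$

If $q(S)=2$, then \eqref{eq:final} is Theorem \ref{signature} for $f=\alb_S\colon S\to A$ and $H=R=K_S$.

\smallskip

Assume now that equality holds, so that $q(S)=2$. We first show that $\alb_S$ has degree $k$. By Proposition \ref{induction}, the set $\Omega$ is a union of blocks of size $k$, with weights $\frac1{k-1}$ inside the blocks and $0$ between them. The components of $N_{ij}$ map to curves of $S$ that are not contracted by $\alb_S$. Such curves are not rational, so they have positive canonical degree. Hence $N_{ij}=0$ for $i,j$ in different blocks. By (N2) and the purity of the branch locus, the intermediate cover defined by the blocks is \'etale, so it comes from an isogeny onto $A$. By the universal property of the Albanese map, this isogeny is an isomorphism. Thus there is only one block.

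Next, consider the system with one block and $\kappa=I$. Its matrices $Q_i(j,l)=\frac13+\frac23\delta_{jl}$ are definite, and
$$\beta_kK_S^2=\df(\alb_S)\le Q(M)\le\beta_kK_S^2.$$
By Lemma \ref{cones}, the Albanese map contracts only $(-2)$-curves. So it induces a finite map $\pi\colon S_{\rm can}\to A$ from the canonical model. Equality in \eqref{eq:hodge1} gives $(K_S)_i\equiv(k-1)M_{ij}\equiv(K_S)_j$ for all $i\ne j$. This class is $G$-invariant and trivial on the curves contracted in $A$. Hence there is an ample rational class $\ell$ on $A$ such that
$$K_S\equiv(k-1)\alb_S^*\ell,\qquad N_{ij}\cdot\ell=M_{ij}\cdot\ell=\ell^2.$$

We now determine the bundle $\cA:=\pi_*\OO_{S_{\rm can}}$. We have
$$c_1(\cA)\equiv-\binom k2\ell,\qquad2\ch_2(\cA)=2\chi(S)=\ell^2\sum_{r=0}^{k-1}r^2.$$
Let $\mu_0\ell^2\ge\dots\ge\mu_{k-1}\ell^2$ be the slopes of its Harder--Narasimhan filtration with respect to $\ell$, counted with multiplicity. The filtration in Step 1 of the proof of Proposition \ref{excess} has graded pieces of degrees $0,-\ell^2,\dots,-(k-1)\ell^2$. So a subsheaf of $\cA$ of rank $r$ has degree at most $-\binom r2\ell^2$. In other words, $(\mu_r)$ is majorized by $(0,-1,\dots,1-k)$. It follows that $\sum\mu_r^2\le\sum r^2$, with equality only if $\mu_r=-r$ for all $r$.

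On the other hand, Bogomolov's inequality (\cite[Thm.~3.4.1]{HL}) says that $2\ch_2\le c_1^2/\rk$ for each semistable factor. By the index theorem, $2\ch_2(\cA)\le\ell^2\sum\mu_r^2$. Therefore $\mu_r=-r$ for all $r$.

In particular, the trace zero part of $\cA$ contains a line bundle $\OO_A(-L)$ with $L\cdot\ell=\ell^2$. Let $z\in H^0(S_{\rm can},\pi^*L)$ be the corresponding section. It does not come from $A$, and by (i) there is no field strictly between $\C(A)$ and $\C(S)$. So the powers $1,z,\dots,z^{k-1}$ define an injective map
$$\bigoplus_{r=0}^{k-1}\OO_A(-rL)\longrightarrow\cA.$$
The two bundles have the same rank and the same degree, so this map is an isomorphism. Comparing first Chern classes, we see that $L\equiv\ell$ is ample. Thus $z$ embeds $S_{\rm can}$ in the total space of $L$ as the zero locus of its characteristic polynomial, and (b) holds.

\smallskip

Conversely, if (a) and (b) hold, then $K_{S_{\rm can}}=(k-1)\pi^*L$ and $\cA=\bigoplus_{r<k}\OO_A(-rL)$. Hence
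$$K_S^2=k(k-1)^2L^2,\qquad\chi(S)=\frac{k(k-1)(2k-1)}{12}L^2,$$
and equality holds in \eqref{eq:main}. This completes the proof of Theorem \ref{main}. \qed

\begin{rem}\label{sharp}
For every $k$ there are surfaces that satisfy (i) and (ii) and give equality. Let $L$ be very ample on an abelian surface $A$, and let $S$ be defined by $z^k+az+b=0$, with $a\in H^0((k-1)L)$ and $b\in H^0(kL)$ general. Then $S$ is smooth, finite over $A$, and has ample canonical class. The formula for $\cA$ shows that $q(S)=2$ and that $\Pic^0(A)$ injects into $\Pic^0(S)$, so $A=\Alb(S)$. At a common zero of $a$ and $b$ these two sections are local coordinates, and the local monodromy group is the full symmetric group. Hence $\alb_S$ has no factor of degree $<k$.
\end{rem}

\begin{thebibliography}{BCGHW}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, J.~Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

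\bibitem[BPS1]{BPS} M.~A.~Barja, R.~Pardini, L.~Stoppino, \emph{Surfaces on the Severi line}, J. Math. Pures Appl. \textbf{105} (2016), 734--743.

\bibitem[BPS2]{BPS2} M.~A.~Barja, R.~Pardini, L.~Stoppino, \emph{Linear systems on irregular varieties}, J. Inst. Math. Jussieu \textbf{19} (2020), 2087--2125.

\bibitem[BCGHW]{BCGHW} T.~Biedl, T.~Chan, Y.~Ganjali, M.~T.~Hajiaghayi, D.~R.~Wood, \emph{Balanced vertex-orderings of graphs}, Discrete Appl. Math. \textbf{148} (2005), 27--48.

\bibitem[CS]{CS} B.~Chor, M.~Sudan, \emph{A geometric approach to betweenness}, SIAM J. Discrete Math. \textbf{11} (1998), 511--523.

\bibitem[Co]{Co} F.~Conti, \emph{Surfaces close to the Severi lines}, Math. Nachr. \textbf{295} (2022), 71--88.

\bibitem[DL]{DL} J.~Du, S.~Ling, \emph{A Severi type inequality for surfaces with birational Albanese morphism}, arXiv:2612.21410 (cited in \cite{DLL} as joint work with Z.~Jiang and X.~L\"u).

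\bibitem[DLL]{DLL} J.~Du, S.~Ling, X.~L\"u, \emph{The Noether inequality for surfaces with maximal Albanese dimension}, arXiv:2612.46764.

\bibitem[En]{En} M.~Enokizono, \emph{Slopes of fibered surfaces with a finite cyclic automorphism}, arXiv:1504.04106.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GW]{GW} M.~X.~Goemans, D.~P.~Williamson, \emph{Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming}, J. ACM \textbf{42} (1995), 1115--1145.

\bibitem[Hi]{Hi} F.~Hirzebruch, \emph{The signature of ramified coverings}, in: Global Analysis, Univ. Tokyo Press, 1969, 253--265.

\bibitem[HL]{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[KMM]{KMM} Y.~Kawamata, K.~Matsuda, K.~Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

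\bibitem[LEC]{LEC} A.~Lempel, S.~Even, I.~Cederbaum, \emph{An algorithm for planarity testing of graphs}, in: Theory of Graphs (Rome, 1966), Gordon and Breach, 1967, 215--232.

\bibitem[LZ]{LZ} X.~Lu, K.~Zuo, \emph{On Severi type inequalities for irregular surfaces}, Int. Math. Res. Not. (2019), 231--248.

\bibitem[Ma]{Ma} M.~Manetti, \emph{Surfaces of Albanese general type and the Severi conjecture}, Math. Nachr. \textbf{261--262} (2003), 105--122.

\bibitem[Mu]{Mu} D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

\bibitem[Pa]{Pa} R.~Pardini, \emph{The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. \textbf{159} (2005), 669--672.

\bibitem[Sc]{Sc} L.~L.~Scott, \emph{Matrices and cohomology}, Ann. of Math. \textbf{105} (1977), 473--492.

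\end{thebibliography}

\end{document}
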